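# The deepest point of halfspace M-depth: a sharp centerpoint theorem and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daouia and Paindaveine proved that halfspace M-depth always has a deepest point, and that for the quadratic loss this point is unique and has depth 1/2. We show that for the loss $|t|^r$, every distribution on $\mathbb R^d$ has a point of depth at least $1/(1+d^{|r-2|})$, and that this constant is sharp. For $r\ge2$ the deepest point is always unique. A general loss admits a positive distribution-free bound if and only if it is comparable to a power, so no Huber loss admits one. We also find the extremal distributions, a sharp subadditivity inequality for $L_r$-quantiles, and the exact breakdown point of the Huber M-median.

## 1. Setting and known results

Throughout, $d\ge2$. A *loss* is an even convex function $\rho:\mathbb R\to[0,\infty)$ that vanishes exactly at $0$. With $\rho'_-$ its left derivative, put
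$$a(x)=-\rho'_-(x)\mathbf 1\{x\le0\},\qquad b(x)=\rho'_-(x)\mathbf 1\{x>0\}.$$
Let $\mathcal P^\rho$ be the set of laws $P$ on $\mathbb R^d$ that are not concentrated on a hyperplane and satisfy $E|\rho'_-(u'Z-t)|<\infty$ for all unit vectors $u$ and real $t$. Here and below $Z\sim P$.

The halfspace M-depth of Daouia and Paindaveine [DP, Theorem 4.4] is
$$D(z,P)=\inf_{\|u\|=1}\frac{E\,a(u'(Z-z))}{E\,a(u'(Z-z))+E\,b(u'(Z-z))}.$$
Its upper level sets are their multivariate M-quantile regions. Let $\operatorname{Med}(P)$ be the convex set of deepest points, and define
$$\kappa_d(\rho)=\inf_{P\in\mathcal P^\rho}\ \max_z D(z,P).$$
The order-$\alpha$ region is nonempty for every $P$ exactly when $\alpha\le\kappa_d(\rho)$.

It is convenient to work with odds:
$$S(z,P)=\frac1{D(z,P)}-1=\sup_{\|u\|=1}\frac{E\,b(u'(Z-z))}{E\,a(u'(Z-z))}.$$
Put $S(P)=\min_zS(z,P)$ and $K_d(\rho)=\sup_PS(P)$, so that $\kappa_d=1/(1+K_d)$.

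The best previous results that I know of are the following.

* **General losses.** A deepest point exists [DP, Theorem 4.2]. That theorem gives neither a lower bound on its depth nor uniqueness.
* **Quadratic loss.** The mean is the unique deepest point and has depth $1/2$ [DP, Theorem 5.1]. Expectile depth is developed further in [CO] and [DP2].
* **Absolute loss.** Here $D$ is Tukey's depth, and $\kappa_d=1/(d+1)$ is Rado's centerpoint theorem [R]. At centrally symmetric laws with a density, the Tukey median has breakdown point $1/3$ [DG].
* **Sums.** Expectile halfspaces are subadditive [DP, Theorem 6.1]. Ordinary quantiles satisfy a Bonferroni inequality in which the levels add; see [ELW].

Section 8 of [DP] asks how the deepest point depends on $\rho$, and whether Huber or power losses give a good trade-off between efficiency and robustness.

Related results concern other depths. Molchanov and Nagy [MN] find the sharp centerpoint constant for a depth built from translates of a convex body. Zhang [Z] and Minsker and Yao [MY] study other modifications of Tukey's median.

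## 2. New results

**Theorem 1 (centerpoint theorem and converse).**

(a) For every $r\ge1$,
$$\kappa_d(|t|^r)=\frac1{1+d^{|r-2|}},$$
and the infimum is attained.

(b) For an arbitrary loss, $\kappa_d(\rho)>0$ if and only if, for some $r\ge1$,
$$\Delta:=\frac{\sup_{t>0}\rho(t)/t^r}{\inf_{t>0}\rho(t)/t^r}<\infty.$$
In that case $\sqrt\Delta\le K_d(\rho)\le e\,r\,\Delta\,d^{|r-2|}$.

(c) If $\Delta<\infty$ and $\rho$ is not a multiple of $|t|^r$, then $\kappa_d(\rho)<1/(1+d^{|r-2|})$.

The cases $r=1,2$ of (a) are the known ones. By (b), the maximal Huber depth can be arbitrarily small, already in the plane. This is so although the Huber losses interpolate between losses with constants $1/(d+1)$ and $1/2$. By (b) and (c), only quadratic losses guarantee a point of depth $1/2$.

For $r>1$, call $P$ *balanced* if we can write $Z=z+Tv_J$, where

* $v_0,\dots,v_d$ span $\mathbb R^d$ and sum to zero;
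* $T\ge0$ and $J\in\{0,\dots,d\}$ are random;
* $E[T^{r-1}\mathbf 1\{J=j\}]$ does not depend on $j$.

**Theorem 2 (uniqueness and extremal laws).** Let $\rho=|t|^r$ with $r>1$, let $P\in\mathcal P^\rho$, and put $k=\dim\operatorname{Med}(P)$.

(a) If $r\ge2$, the deepest point is unique.

(b) If $1<r<2$, then $k\le d-2$ and
$$\max_zD(z,P)\ge\frac1{1+(d-k)^{2-r}}.$$
Every $k\in\{0,\dots,d-2\}$ occurs with equality in this bound.

(c) If $r\ne2$, then $\max_zD(z,P)=1/(1+d^{|r-2|})$ if and only if $P$ is balanced.

No smoothness or symmetry of $P$ is assumed. Theorems 1(a) and 2(b) are analogues of the Minkowski–Radon bound on the asymmetry of a convex body and of Klee's refinement [K].

Next, write $\theta_\alpha(X)$ for the order-$\alpha$ M-quantile of a real random variable, defined in (1) below.

**Theorem 3 (sharp subadditivity).** Let $\rho=|t|^r$ with $r\ge1$, $r\ne2$. Put
$$q=\frac1{|r-2|},\qquad \tau(\alpha)=\frac{\alpha^q}{\alpha^q+(1-\alpha)^q}.$$
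Let $\alpha_1,\dots,\alpha_n,\beta\in(0,1)$. The inequality
$$\sum_{i=1}^n\theta_{\alpha_i}(X_i)\le\theta_\beta\Big(\sum_{i=1}^nX_i\Big)$$
holds for all $X_i$ with $E|X_i|^{r-1}<\infty$ if and only if $\sum_i\tau(\alpha_i)\le\tau(\beta)$.

For $r=1$ this is the Bonferroni inequality. Applied to projections, it gives the counterpart of [DP, Theorem 6.1(ii)] for every other power.

Finally, let $\varepsilon^*(P)$ be the breakdown point: the infimum of those $\varepsilon$ for which the sets $\operatorname{Med}((1-\varepsilon)P+\varepsilon Q)$ are not bounded uniformly in $Q$.

**Theorem 4 (robustness and efficiency).**

(a) For $\rho=|t|^r$ with $r>1$, every $P\in\mathcal P^\rho$ has $\varepsilon^*(P)=0$.

(b) Suppose $\psi=\rho'$ is continuous, bounded, and concave on $[0,\infty)$, as it is for Huber losses. If $P\in\mathcal P^\rho$ is centrally symmetric about $0$, then
$$\varepsilon^*(P)=\frac2{3+\sqrt{1+8/M}},\qquad M=\min_{\|u\|=1}\frac{E\,\psi(|u'Z|)}{\psi(\infty)}.$$

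(c) Take the Huber loss with $\psi(x)=\max(-c,\min(x,c))$. Let $\hat z_n$ be a measurable, translation-equivariant choice of deepest point for a sample of size $n$ from $N(\mu,I_d)$. Then $\sqrt n(\hat z_n-\mu)$ is tight, and each of its weak limit points $Y$ satisfies
$$\frac d{E\|Y\|^2}\ge\frac{\gamma}{5-4\gamma},\qquad\gamma=\Pr(|N(0,1)|\le c).$$

For $c=2.6$ at the standard Gaussian law, $\gamma\approx0.9907$ and $M\approx0.3058$. So **in every dimension** the Huber M-median then has efficiency above 95% and breakdown point above 24%. This answers the trade-off question of [DP] positively for Huber losses at the Gaussian model with known scale. In terms of breakdown, the answer for powers is negative. The bound in (c) is not claimed to be sharp.

## 3. Two lemmas

For $K>0$ put $f_K=b-Ka$. This function is nondecreasing and left-continuous. It is negative on $(-\infty,0)$ and positive on $(0,\infty)$.

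Hence $t\mapsto Ef_K(X-t)$ is nonincreasing and right-continuous, positive for very negative $t$, and negative for large $t$. The M-quantile of order $\alpha=1/(1+K)$ is characterized by
$$Ef_K(X-t)\le0\iff t\ge\theta_\alpha(X).\tag{1}$$
Also, $S(z,P)\le K$ if and only if $Ef_K(u'(Z-z))\le0$ for every unit $u$.

The first lemma adapts the classical Helly-type argument for Rado's theorem.

**Lemma 1.** $S(P)>K$ if and only if there are a point $z$, unit vectors $u_1,\dots,u_n$ with $n\le d+1$, and numbers $\lambda_i>0$ such that
$$\sum_i\lambda_iu_i=0\qquad\text{and}\qquad Ef_K(u_i'(Z-z))>0\ \text{ for all }i.$$

*Proof.* Suppose such data exist. For any $y$, some $i$ has $u_i'y\le u_i'z$. Then $Ef_K(u_i'(Z-y))>0$, so $S(y,P)>K$. Take $y$ deepest.

Conversely, suppose $S(P)>K$, and put $\theta(u)=\theta_{1/(1+K)}(u'Z)$. The halfspaces $\{y:u'y\ge\theta(u)\}$ have empty intersection. The $2d$ coordinate halfspaces have compact intersection, so finitely many of the halfspaces already have empty intersection.

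By Farkas' lemma and Carathéodory's theorem for cones,
$$(0,1)=\sum_{i=1}^n\lambda_i\,(u_i,\theta(u_i)),$$
where $\lambda_i>0$ and the vectors $(u_i,\theta(u_i))\in\mathbb R^{d+1}$ are linearly independent. In particular $n\le d+1$.

Choose $(y,s)$ with $u_i'y+s\theta(u_i)=1$ for all $i$. Summing with weights $\lambda_i$ gives $s=\sum\lambda_i>0$. The point $z=-y/s$ then has $u_i'z<\theta(u_i)$ for all $i$. Apply (1). ∎

For a power loss we write $p=r-1$ and normalize $\rho=|t|^r/r$. Then $f_K(x)=x^p$ for $x>0$ and $f_K(x)=-K|x|^p$ for $x\le0$, with the convention $0^0=1$. This function is positively homogeneous. Put
$$\sigma=1\ \text{ if }p\ge1,\qquad\sigma=-1\ \text{ if }p<1.$$

**Lemma 2.** Consider a power loss. Let $\tau_i\in(0,1)$ satisfy $\sum_i\tau_i\le1$, and put $K_i=((1-\tau_i)/\tau_i)^{|p-1|}$. Let $w_i=\tau_i^{1-p}$ if $p<1$, and $w_i=(1-\tau_i)^{1-p}$ if $p\ge1$. Then
$$\sum_ix_i=0\quad\Longrightarrow\quad\sum_iw_if_{K_i}(x_i)\le0.$$

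*Proof.* We may assume $x\ne0$. Let $I=\{i:x_i>0\}$, and let $J$ be its complement. Put $s=\sum_Ix_i=\sum_J|x_j|$, and let $\tau_I,\tau_J$ be the corresponding sums of the $\tau_i$.

If $p<1$, we use Hölder's inequality, then subadditivity of $t^p$ together with $\tau_I\le1-\tau_j$ for $j\in J$:
$$\sum_I\tau_i^{1-p}x_i^p\le\tau_I^{1-p}s^p\le\sum_J(1-\tau_j)^{1-p}|x_j|^p.$$

If $p\ge1$, we use superadditivity together with $\tau_J\le1-\tau_i$ for $i\in I$, then Hölder's inequality:
$$\sum_I(1-\tau_i)^{1-p}x_i^p\le\tau_J^{1-p}s^p\le\sum_J\tau_j^{1-p}|x_j|^p.$$

In both cases the last sum is $\sum_Jw_jK_j|x_j|^p$. ∎

Taking all $\tau_i=1/(m+1)$ gives the following special case:
$$n\le m+1,\quad\sum_{i=1}^nx_i=0,\quad K=m^{|p-1|}\quad\Longrightarrow\quad\sum_{i=1}^nf_K(x_i)\le0.\tag{2}$$

## 4. Power losses

### Proof of Theorem 1(a)

Let $K=d^{|p-1|}$ and suppose $S(P)>K$. With the data from Lemma 1, the variables $X_i=\lambda_iu_i'(Z-z)$ sum to zero. By homogeneity each has $Ef_K(X_i)>0$. This contradicts (2), so $S(P)\le K$.

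For sharpness, let $v_0,\dots,v_d$ span $\mathbb R^d$ and sum to zero. There are linear forms $\ell_0,\dots,\ell_d$ with
$$\ell_i(v_j)=\sigma\big((d+1)\delta_{ij}-1\big),\tag{3}$$
and these forms sum to zero. If $Z$ is uniform on the $v_j$, then
$$\frac{E\,b(\ell_i(Z))}{E\,a(\ell_i(Z))}=d^{|p-1|}\quad\text{for every }i.\tag{4}$$
Lemma 1 therefore gives $S(P)>K'$ for every $K'<K$. Hence $S(P)=K$. ∎

### Proof of Theorem 2

Now $p>0$ and $E\|Z\|^p<\infty$. Put $K=S(P)$, which is finite by Theorem 1(a). Since $a(-x)=b(x)$, we have $K\ge1$.

The function $f_K$ is continuous and strictly increasing, and
$$F(u,y)=Ef_K(u'(Z-y))$$
is continuous on $\mathbb R^d\times\mathbb R^d$. A point $y$ is deepest exactly when $F(\cdot,y)\le0$ on $\mathbb R^d$.

**Active directions.** Fix a deepest point $z$. Let $U$ be the compact set of unit vectors with $F(u,z)=0$. We claim that $0\in\operatorname{conv}U$.

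Otherwise, choose $h$ with $u'h>0$ on $U$. For small $t>0$ we then have $F(u,z+th)<0$ on the whole sphere. Where $u'h>0$, this follows from strict monotonicity. On the remaining compact set, $F(\cdot,z)<0$, so it follows from continuity. By compactness the inequality persists when $K$ is lowered slightly. This contradicts $K=S(P)$ and proves the claim.

By Carathéodory's theorem there are affinely independent $u_1,\dots,u_n\in U$ and $\lambda_i>0$ with $\sum\lambda_iu_i=0$. Clearly $n\ge2$.

Every deepest point $y$ satisfies $u'(y-z)\ge0$ for $u\in U$, by strict monotonicity. Therefore
$$u_i'y=u_i'z\quad\text{for all }i\text{ and all }y\in\operatorname{Med}(P).\tag{5}$$
So the $u_i$ lie in a subspace of dimension $d-k$, and $n\le d-k+1$.

The variables $X_i=\lambda_iu_i'(Z-z)$ sum to zero and satisfy $Eb(X_i)=K\,Ea(X_i)>0$. Taking expectations in (2) yields
$$K\le(n-1)^{|p-1|}\le(d-k)^{|p-1|}.\tag{6}$$

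If $K=1$, then $F(\cdot,z)$ is odd and nonpositive, so $U$ is the whole sphere. This forces $k=0$. Thus $k\ge1$ implies $K>1$, and then (6) gives $p\ne1$ and $k\le d-2$. This proves the inequalities in (b), and also (a) for $r=2$.

**Uniqueness for $p>1$.** In this case $f_K$ is $C^1$, with $0<f_K'(x)\le C|x|^{p-1}$ for $x\ne0$. We may therefore differentiate $F$ in $u$ under the expectation.

Let $y$ be deepest. By (5), $F(\cdot,y)$ attains its maximum over $\mathbb R^d$, namely $0$, at $u_1$. Its gradient vanishes there, so
$$E[\omega\,(Z-y)]=0,\qquad\omega=f_K'(u_1'(Z-z)).$$
The weight $\omega$ does not depend on $y$ and has positive mean. Hence $y=E[\omega Z]/E\omega$, which proves (a).

**Sharpness in (b).** For $k=0$, use the law in (4); its deepest point is unique by (6).

For $1\le k\le d-2$, put $m=d-k$ and $K=m^{1-p}>1$. Let $V$ be uniform on the vertices of a simplex centered at $0$ in $\mathbb R^m$. Let $W$ be uniform on the unit sphere of $\mathbb R^k$. Let $P$ be the equal mixture of the laws of $(V,0)$ and $(0,W)$.

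The forms (3) on $\mathbb R^m$ and Lemma 1 give $S(P)\ge K$. By (2), $Ef_K(u'V)\le0$ for all $u$. By symmetry, $Ef_K(v'W)=-c\|v\|^p$ for some $c>0$. Since $f_K$ is $p$-Hölder, with constant $C$ say,
$$2F\big((u,v),(0,w)\big)\le\big(-c+2C\|w\|^p\big)\|v\|^p.$$
So $S(P)=K$, and $(0,w)$ is deepest for all small $w$. By (6), the dimension of $\operatorname{Med}(P)$ is exactly $k$.

**Proof of (c).** For a balanced law, (4) holds with $Z-z$ in place of $Z$. Hence $S(P)=d^{|p-1|}$.

Conversely, suppose $K=d^{|p-1|}$ with $p\ne1$. Then (6) forces $n=d+1$. So $y\mapsto(\lambda_iu_i'y)_i$ is a linear bijection from $\mathbb R^d$ onto the zero-sum hyperplane. Since $\sum_i Ef_K(X_i)=0$, equality holds almost surely in (2) for the vector $(X_i)$.

Inspect the proof of Lemma 2. For $x\ne0$, equality requires $d$ equal positive coordinates when $p<1$, and $d$ equal negative coordinates when $p>1$. Hence
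$$X_i=\sigma T\big((d+1)\mathbf 1\{J=i\}-1\big)$$
for some $T\ge0$ and random index $J$. Pulling back by the bijection gives $Z=z+Tv_J$, where the $v_j$ span $\mathbb R^d$ and sum to zero.

Put $m_j=E[T^p\mathbf 1\{J=j\}]$. The equations $Ef_K(X_i)=0$ read $d\,m_i=\sum_{j\ne i}m_j$. So all $m_j$ are equal. ∎

### Proof of Theorem 3

Put $\alpha_0=1-\beta$. For $0\le i\le n$, put $\tau_i=\tau(\alpha_i)$ and $K_i=(1-\alpha_i)/\alpha_i$. These are related as in Lemma 2, and the condition of the theorem becomes $\sum_{i=0}^n\tau_i\le1$.

Write $X=\sum_{i\ge1}X_i$. The level $\beta$ corresponds in (1) to $1/K_0$. We have
$$f_{K_0}(-x)=-K_0f_{1/K_0}(x)\qquad(x\ne0).\tag{7}$$

Suppose the condition holds but $\sum_{i\ge1}\theta_{\alpha_i}(X_i)>\theta:=\theta_\beta(X)$. Choose $t_i<\theta_{\alpha_i}(X_i)$ with $t=\sum t_i>\theta$. By (1), $Ef_{K_i}(X_i-t_i)>0$ for $i\ge1$. By (7), monotonicity and (1),
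$$Ef_{K_0}(t-X)\ge-K_0\,Ef_{1/K_0}(X-\theta)\ge0.$$
The $n+1$ arguments $t-X$ and $X_i-t_i$ sum to zero, so this contradicts Lemma 2.

Now suppose $\sum_{i=0}^n\tau_i>1$. Put $\pi_i=\tau_i/\sum_j\tau_j<\tau_i$. Let $\Pr(J=i)=\pi_i$, and set
$$X_i=\sigma(\mathbf 1\{J=i\}-\pi_i),\qquad0\le i\le n.$$
Then
$$\frac{Eb(X_i)}{Ea(X_i)}=\Big(\frac{1-\pi_i}{\pi_i}\Big)^{|p-1|}>K_i.$$
So $\theta_{\alpha_i}(X_i)>0$ for each $i\ge1$. On the other hand $X=-X_0$, so (7) and (1) give $\theta_\beta(X)\le0$. The inequality fails. ∎

## 5. General losses

The idea is to test the depth on very flat simplices of directions. These compare the behavior of $\rho$ at widely separated scales.

Put $\varphi(t)=\rho(t)/t$ for $t>0$. This function is positive, continuous and nondecreasing.

**Lemma 3.** Suppose $K_d(\rho)\le K$, with $0<K<\infty$. Fix $s\in(0,1)$, and put $\lambda_0=ds$ and $\lambda_1=\dots=\lambda_d=1$. There are $w_0,\dots,w_d\ge0$, not all zero, such that
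$$\sum_{x_i>0}w_i\varphi(x_i)\le K\sum_{x_i<0}w_i\varphi(|x_i|)\tag{8}$$
whenever all $x_i\ne0$ and $\sum\lambda_ix_i=0$.

*Proof.* Let $e_1,\dots,e_d$ be the unit vertices of a centered regular simplex in $\mathbb R^{d-1}$. The unit vectors
$$u_0=(0,-1),\qquad u_i=(\sqrt{1-s^2}\,e_i,\ s)$$
span $\mathbb R^d$ and satisfy $\sum\lambda_iu_i=0$. So each admissible $x$ equals $(u_i'y_x)_i$ for some $y_x\in\mathbb R^d$.

Let $Z_x$ be uniform on the segment $[0,y_x]$, and put $\Phi(x)=(Ef_K(u_i'Z_x))_i$. The $i$th coordinate of $\Phi(x)$ is $\varphi(x_i)$ if $x_i>0$, and $-K\varphi(|x_i|)$ if $x_i<0$.

Suppose some convex combination of the $\Phi(x)$ has all coordinates positive. The corresponding finite mixture has $Ef_K(u_i'Z)>0$ for all $i$. This remains true after mixing in a small amount of the uniform law on a ball, and the resulting law is in $\mathcal P^\rho$. Lemma 1 then contradicts $K_d(\rho)\le K$.

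So the convex hull of the $\Phi(x)$ misses the open positive orthant. A separating hyperplane gives $w$. ∎

### Proof of Theorem 1(b)

Suppose $K_d(\rho)\le K<\infty$. Apply (8) to $x=\pm(t,-st,\dots,-st)$. With $\bar w=w_1+\dots+w_d$, we get
$$w_0\varphi(t)\le K\bar w\,\varphi(st),\qquad\bar w\,\varphi(st)\le Kw_0\varphi(t)\qquad(t>0).$$
Both $w_0$ and $\bar w$ must be positive. So for each fixed $s$, the ratio $\varphi(st)/\varphi(t)$ varies with $t$ by a factor of at most $K^2$.

Put $h(x)=\log\varphi(e^x)-\log\varphi(1)$. We have shown that, for all real $x,x',y$,
$$\big|[h(x+y)-h(x)]-[h(x'+y)-h(x')]\big|\le2\log K.\tag{9}$$

Taking $x'=0$ shows that $h(x+y)-h(x)-h(y)$ is bounded. Hyers' theorem [H] states that such a function lies at bounded distance from an additive function. That additive function is locally bounded, because $h$ is, so it equals $px$ for some $p$. Since $h$ is nondecreasing, $p\ge0$.

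Average (9) over $x'=0,y,\dots,(n-1)y$ and let $n\to\infty$. This gives
$$|h(x+y)-h(x)-py|\le2\log K.$$
With $r=p+1$, this says exactly that $\Delta\le K^2$.

Conversely, suppose $ct^r\le\rho(t)\le\Delta ct^r$ for $t>0$. By convexity,
$$ct^{r-1}\le\rho'_-(t)\le\rho'_+(t)\le\frac{\rho(t+t/r)}{t/r}\le e\,r\Delta c\,t^{r-1}.$$
So $\rho$ and $|t|^r$ have the same admissible laws. Moreover, $S(z,P)$ for $\rho$ is at most $er\Delta$ times its value for $|t|^r$. Part (a) finishes the proof. ∎

### Proof of Theorem 1(c)

Let $g(t)=\rho(t)/t^r$, which is bounded away from $0$ and $\infty$. Assume $K_d(\rho)\le K:=d^{|p-1|}$, where $p=r-1$. We must show that $g$ is constant.

Fix $s$, and take $w$ from Lemma 3. Put $c_i=w_i\lambda_i^{-p}$ and $G=-\sigma g$. For each $j$ and $t>0$, apply (8) to the vector defined by
$$\lambda_ix_i=\sigma t\big((d+1)\delta_{ij}-1\big).$$
For either sign of $\sigma$, the result is
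$$\sum_{i\ne j}c_i\,G(t/\lambda_i)\le d\,c_j\,G(d\,t/\lambda_j).\tag{10}$$

Choose $T_n\to\infty$ such that $T_n^{-1}\int_0^{T_n}G(e^x)\,\mathrm dx$ converges. Its limit $\Gamma$ is nonzero. Since $G$ is bounded, rescaling its argument does not change this limit. Averaging (10) therefore gives
$$\Gamma\Big(\sum_{i\ne j}c_i-d\,c_j\Big)\le0\quad\text{for every }j.$$
The left sides sum to zero over $j$, so they all vanish. Hence the $c_i$ are equal and positive, and they cancel from (10).

For $j=0$, (10) now reads $G(t)\le G(t/s)$. This holds for every $s\in(0,1)$, so $G$ is nondecreasing.

For $j=1$, it reads
$$G\big(t/(ds)\big)+(d-1)G(t)\le d\,G(d\,t).$$
Let $s\to0$ and then $t\to0$. We obtain $G(\infty)\le G(0+)$, so $G$ is constant. ∎

## 6. Robustness and efficiency

### Proof of Theorem 4(a)

Fix $\varepsilon\in(0,1)$ and a unit vector $v$, and put $P_L=(1-\varepsilon)P+\varepsilon\delta_{Lv}$. Testing the direction $v$ shows that $S(z,P_L)\to\infty$ as $L\to\infty$, uniformly for bounded $z$. But $S(P_L)\le d^{|r-2|}$ by Theorem 1. So the deepest points escape to infinity. ∎

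### Proof of Theorem 4(b)

Normalize $\psi(\infty)=1$. Then $b(x)=\psi(x_+)$ and $a(x)=b(-x)$. By symmetry, $Ea(u'Z)=Eb(u'Z)\ge M/2$ for every unit $u$.

We have $M>0$ by compactness and nondegeneracy. We have $M<1$ by taking $u$ orthogonal to a point of the support.

Let $\varepsilon_0<1/3$ be the claimed value of $\varepsilon^*$, and put $\eta=\varepsilon/(1-\varepsilon)$. Solving a quadratic shows that
$$1+\frac{2\eta}M-\frac1\eta\quad\text{has the sign of}\quad\varepsilon-\varepsilon_0.\tag{11}$$
We compute $S$ using the unnormalized measure $P+\eta Q$.

**No breakdown for $\varepsilon<\varepsilon_0$.** This half follows the argument of [DG]. For every $Q$ we have $S(0)\le1+2\eta/M$. Testing $u=-z/\|z\|$ gives
$$S(z)\ge\frac{E\,b(\|z\|-\|Z\|)}{E\,a(\|z\|-\|Z\|)+\eta}\longrightarrow\frac1\eta\qquad(\|z\|\to\infty).$$
This bound does not depend on $Q$. By (11), the deepest points are uniformly bounded.

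**Breakdown for $\varepsilon_0<\varepsilon\le1/3$.** Here $\eta\le1/2$. Let $u_0$ attain $M$. Choose a unit vector $v\perp u_0$ and take $Q=\delta_{2Lv}$.

We first show that $S(Lv)\le1/\eta$. Replacing $u$ by $-u$ exchanges numerator and denominator. So it suffices to bound both ratios when $s=Lu'v\ge0$.

Put $X=u'Z$. The denominator and numerator are
$$A=Ea(X-s),\qquad B=B_0+\eta\psi(s),\quad\text{where }B_0=Eb(X-s).$$
By symmetry $A\ge\psi(s)/2$, and
$$A-B_0=\tfrac12E\big[\psi(s+|X|)+\psi(s-|X|)\big]\in[0,\psi(s)].$$
For the upper bound, use concavity when $|X|\le s$. When $|X|>s$, use subadditivity:
$$\psi(|X|+s)-\psi(|X|-s)\le\psi(2s)\le2\psi(s).$$
It follows that
$$\eta A\le\eta B_0+\eta\psi(s)\le B,\qquad\eta B\le(\eta+2\eta^2)A\le A.$$
Hence $S(Lv)\le1/\eta$.

Now suppose that deepest points $z_L$ converge to some $z$ along a sequence $L\to\infty$. Choose the sign of $u_0$ so that $u_0'z\le0$. Test the unit vector $u_L$ proportional to $u_0+L^{-1/2}v$.

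We have $u_L\to u_0$ and $u_L'(2Lv-z_L)\to\infty$. So the numerator tends to at least $M/2+\eta$, and the denominator tends to at most $M/2$. By (11),
$$\liminf S(z_L)\ge1+2\eta/M>1/\eta,$$
a contradiction. Thus all deepest points escape to infinity. ∎

### Proof of Theorem 4(c)

Take $\mu=0$. Let $P_n$ be the empirical measure, $\bar Z$ the sample mean, and $\xi\sim N(0,1)$. The point $\hat z_n$ minimizes
$$R_n(z)=1-2D(z,P_n)=\sup_{\|u\|=1}\frac{P_n\psi(u'(\cdot-z))}{P_n|\psi(u'(\cdot-z))|}\ \ge0.$$
The functions $\psi(u'(\cdot-z))$ form a bounded VC-subgraph class. So this class and the class of their absolute values are Donsker [VW, Sections 2.5, 2.6 and 2.10].

**Tightness.** The function $\Lambda(t)=E\psi(\xi+t)$ is odd and strictly increasing, with $\Lambda'(0)=\gamma$. Testing $u=-\hat z_n/\|\hat z_n\|$ gives
$$\Lambda(\|\hat z_n\|)\le cR_n(\hat z_n)+O_P(n^{-1/2})\le cR_n(0)+O_P(n^{-1/2})=O_P(n^{-1/2}).$$
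Hence $\hat z_n=O_P(n^{-1/2})$.

**Comparison with the mean.** Put $\chi(x)=\psi(x)-\gamma x$ and $W_n(u)=\sqrt n\,P_n\chi(u'\cdot)$. For any random $z_n=O_P(n^{-1/2})$, asymptotic equicontinuity gives
$$E|\psi(\xi)|\,\sqrt n\,R_n(z_n)=\sup_{\|u\|=1}\big\{W_n(u)-\gamma\sqrt n\,u'(z_n-\bar Z)\big\}+o_P(1).$$
Since $R_n(\hat z_n)\le R_n(\bar Z)$, the vector $H_n=\sqrt n(\hat z_n-\bar Z)$ satisfies
$$\gamma\|H_n\|\le2\|W_n\|_\infty+o_P(1).\tag{12}$$

**The limit process.** The process $W_n$ converges weakly to an odd, continuous, centered Gaussian process $W$ with covariance $E\chi(u'Z)\chi(v'Z)$.

Let $\chi_k$ be the coefficients of $\chi$ in the orthonormal Hermite basis. They vanish for $k\le2$, because $\chi$ is odd and $E\chi'(\xi)=0$. Also
$$\sum_kk\chi_k^2=E\chi'(\xi)^2=\gamma(1-\gamma)=:\nu^2.$$
Therefore $\operatorname{Var}W(u)\le\nu^2/3$. Using $1-x^k\le k(1-x)$ on $[-1,1]$,
$$E(W(u)-W(v))^2=2\sum_k\chi_k^2\big(1-(u'v)^k\big)\le\nu^2\|u-v\|^2.$$

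The Sudakov–Fernique inequality, comparing $W$ with $u\mapsto\nu\,u'Z$, gives $E\sup W\le\nu\sqrt d$. The Gaussian Poincaré inequality gives $\operatorname{Var}(\sup W)\le\sup_u\operatorname{Var}W(u)$. Both inequalities are in [BLM]. Since $W$ is odd, we conclude that
$$E\|W\|_\infty^2\le\nu^2(d+1/3).$$

**Conclusion.** By equivariance, $H_n$ is a function of the residuals $Z_i-\bar Z$, so it is independent of $\bar Z$. Every weak limit point is therefore $Y=N+H$, with $N\sim N(0,I_d)$ independent of $H$. By (12) and $d\ge2$,
$$E\|Y\|^2\le d+4\Big(d+\frac13\Big)\frac{1-\gamma}\gamma\le d\,\frac{5-4\gamma}\gamma.\qquad∎$$
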